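\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost Linear Universal Point Sets\protect\\ on Every Closed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Universal Point Sets on Every Closed Surface}
\institute{}
\maketitle

\begin{abstract}
A point set on a Riemannian surface is $n$-universal if every $n$-vertex graph
that embeds in the surface can be drawn on it with noncrossing geodesic edges.
Gordon recently found such sets of size $n^{1+o(1)}$ in the plane. We extend
his theorem to every closed surface, orientable or not, with an arbitrary
smooth metric. Our sets have $O(n\,2^{1.063\sqrt{\log_2n}})$ points, with an
implied constant that depends only on the topology. In the plane this lowers
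the constant in Gordon's exponent from $\sqrt2$ to $1.063$. The proof includes
a version of F\'ary's theorem for closed surfaces that makes no assumption on
the curvature.
\end{abstract}

\section{Introduction}
Let $\Sigma$ be a connected surface with a smooth Riemannian metric. A
\emph{geodesic drawing} of a graph is an embedding in $\Sigma$ whose edges are
geodesic arcs. A finite set $P\subset\Sigma$ is \emph{$n$-universal} if every
simple $n$-vertex graph that embeds in $\Sigma$ has a geodesic drawing with its
vertices in $P$. Write $u_\Sigma(n)$ for the least size of such a set.

How does $u_\Sigma(n)$ grow? In the plane, geodesic drawings exist by F\'ary's
theorem~\cite{fary}, and the grids of de~Fraysseix, Pach, and
Pollack~\cite{dfpp} and of Schnyder~\cite{schnyder} have $O(n^2)$ points.
Bannister, Cheng, Devanny, and Eppstein~\cite{bcde} reduced the problem to
superpatterns for $213$-avoiding permutations. Gordon~\cite{gordon} built
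short superpatterns from families of intervals and so obtained the first
almost linear bound. Scheucher, Schrezenmaier, and Steiner~\cite{sss} proved
a lower bound of $(1.293-o(1))n$.

On other surfaces, even the existence of geodesic drawings needs proof.
Colin de Verdi\`ere~\cite{cdv} established it for metrics of nonpositive
curvature. Hubard, Kalu\v za, de~Mesmay, and Tancer~\cite{hkmt} studied
drawings whose edges are shortest paths. These exist for suitable metrics on
the sphere, projective plane, torus, and Klein bottle, but can fail to exist
for other metrics. We know of no earlier bound on universal point sets in
positive genus. Table~\ref{tab:bounds} places our result beside the planar
ones.

\begin{table}[t]
\caption{Upper bounds on the size of universal point sets.}
\label{tab:bounds}
\centering\small
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{}}
\toprule
Surface & Number of points & Reference\\
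\midrule
Plane & $O(n^2)$ & \cite{dfpp,schnyder}\\
Plane & $n^2/4-\Theta(n)$ & Bannister et al.~\cite{bcde}\\
Plane & $O(n\log n\cdot2^{\sqrt{2\log_2n}})$ & Gordon~\cite{gordon}\\
\midrule
Plane, or any closed surface & $O(n\,2^{1.063\sqrt{\log_2n}})$ & This paper\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be the Euclidean plane, or a closed surface with any smooth
Riemannian metric. Then
\[
 u_\Sigma(n)\le C\,n\,2^{1.063\sqrt{\log_2n}}
\]
for all $n\ge1$, where $C$ depends only on the topological type of $\Sigma$.
\end{theorem}

Two embeddings are \emph{equivalent} if a homeomorphism of $\Sigma$ carries
one to the other. A geodesic drawing is \emph{regular} if no closed edge
contains a pair of conjugate points. We need the following form of F\'ary's
theorem.

\begin{theorem}\label{thm:fary}
Every simple triangulation of a closed Riemannian surface is equivalent to a
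regular geodesic drawing.
\end{theorem}

To prove Theorem~\ref{thm:main}, we contract a triangulation to one of bounded
size, as Hubard et~al.\ do, and draw the latter by Theorem~\ref{thm:fary}.
Each of its vertices must then be expanded into a planar piece whose outgoing
edges leave in prescribed directions. The known planar construction handles
three directions. We handle more by cutting along a path and drawing that path
on a line, at positions acceptable to both sides.

The planar pieces use Gordon's idea of representing ordered forests by a fixed
family of intervals. He places a long path on concentric intervals, which can
waste half of the length. We let its intervals follow a sparse network of
tracks, which turns only at scales where the path fluctuates enough to pay for
the turn. This gives the smaller exponent.

Section~\ref{sec:rays} draws the planar pieces, assuming a theorem about
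intervals. Section~\ref{sec:surfaces} passes to surfaces.
Section~\ref{sec:tracks} constructs the tracks, and Section~\ref{sec:count}
proves the interval theorem and Theorem~\ref{thm:main}. One calculation is
left to Appendix~\ref{app}.

\section{Intervals and Ray Drawings}\label{sec:rays}
A \emph{representation} of an ordered rooted forest assigns closed intervals
to its vertices. Each child's interval lies in the interior of its parent's.
Siblings, and also roots, receive disjoint intervals in their given order. Put
\[
 B(m)=\exp\bigl(0.885\sqrt{\ln m}\bigr),\qquad F(m)=3mB(m),\qquad F(0)=0.
\]
Then $F$ is superadditive and $F(m)\le3m\,2^{1.063\sqrt{\log_2m}}$.

\begin{theorem}\label{thm:intervals}
There is a family $\I_n$ of $O(F(n))$ intervals that represents every ordered
forest on $m\le n$ vertices inside every open subinterval of $[0,2F(n)]$ of
length $F(m)$.
\end{theorem}

Identify a point $p\in\R^2$ with $(p,1)\in\R^3$, and the point at infinity in
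direction $d$ with $(d,0)$. The \emph{orientation} of three points is the sign
of their determinant.

A \emph{patch} is a simple triangulation of a disk that has an inner vertex
and whose boundary cycle $o_1\cdots o_m$ has no chord. Its inner vertices
induce a connected graph. A \emph{frame} is a list of directions
$d_1,\dots,d_m$ in counterclockwise order, with cyclically consecutive angles
in $(0,\pi)$. A \emph{ray drawing} puts $o_i$ at infinity in direction $d_i$
and the inner vertices in $\R^2$, so that every face is positively oriented.
The induced map from the disk to the upper hemisphere preserves orientation on
each face and is a homeomorphism on the boundary. By the usual degree argument
it is a homeomorphism. Thus the edges at inner vertices are noncrossing
segments and rays.

We use a symmetric form of the stretching in~\cite{bcde}. Let $G$ be a plane
triangulation with outer vertices $a,b,c$. A \emph{shelling}, the reverse of a
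canonical order~\cite{dfpp}, starts with the contour $b,a,c$. A \emph{chord} is
an edge joining nonconsecutive contour vertices. Repeatedly delete a contour
vertex $v\ne b,c$ that is on no chord, and replace it by the neighbors that
this exposes. These become the ordered children of $v$. Between the ends of
any chord there is a vertex that can be deleted, as an innermost chord shows.
So the process runs until the contour is $b,c$.

Take a representation of the resulting tree. Send $[\ell,r]$ to
$(K^\ell,K^{-r})$, and send $b,c$ to infinity in directions $(0,1),(1,0)$. By
induction, the intervals along each contour are disjoint and in order. Every
inner face has the form $vu'u$, where $u,u'$ are consecutive on the contour
just after $v$ is deleted. Here $u$ is a child or the left neighbor of $v$,
and $u'$ is a child or the right neighbor. If $u\ne b$ and $u'\ne c$, then
\[
 \ell_{u'}>\max(\ell_u,\ell_v),\qquad r_u<\min(r_{u'},r_v).
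\]
For large $K$, the term $K^{\ell_{u'}-r_u}$ therefore dominates
$\det(v,u',u)$, and the face is positive. The same inequalities give
positivity when $u=b$ or $u'=c$. They also give it if $a$ is moved to infinity
in direction $(-1,-1)$. Fix $K$ large enough for $\I_n$ together with the
intervals $[t,4F(n)-t]$, for integers $0\le t<2F(n)$.

A \emph{fan} is a simple triangulated disk with boundary $b\,v_1\cdots v_k$,
where $k\ge2$ and $v_1\cdots v_k$ is an induced path.

\begin{lemma}\label{lem:fan}
For independent $e,d\in\R^2$ there is a set $U(e,d)$ of $O(F(n))$ points with
the following property. For each fan with $n'\le n$ inner vertices there are
nonnegative integers $n_1,\dots,n_{k-1}$ with sum $n'$. If integers
$0\le t_1<\dots<t_k<2F(n)$ satisfy $t_{i+1}-t_i\ge F(n_i)$, then we can put
$v_i$ at $K^{t_i}e$, put $b$ at infinity in direction $d$, and put the inner
vertices in $U(e,d)$, so that all faces are oriented like $v_1v_kb$.
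\end{lemma}
\begin{proof}
Add a vertex $c$ adjacent to $b,v_1,\dots,v_k$, and let $a=v_1$. We shell so
that the contour ends with $v_i,c$ and contains no later vertex of the path.
If $v_i$ is on a chord, delete a vertex between the ends of that chord. This
exposes no path vertex, since all of them are adjacent to $c$. Otherwise
delete $v_i$. As the path is induced, $v_{i+1}$ is the only path vertex
exposed, and it is the last child of $v_i$. The vertex $v_k$ is deleted last.

Let $n_i$ be the size of the forest formed by the other children of $v_i$ and
their descendants. Represent $v_i$ by $[t_i,4F(n)-t_i]$, and represent this
forest inside $(t_i,t_{i+1})$ by Theorem~\ref{thm:intervals}. Then $v_i$ is
drawn at $K^{t_i}e_0$, where $e_0=(1,K^{-4F(n)})$. Apply the linear map that
sends $e_0$ to $e$ and $(0,1)$ to $d$.
\qed\end{proof}

\begin{lemma}\label{lem:patch}
For every frame of $m\ge3$ directions there is a set of at most $C_mF(n)$
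points on which every patch with $m$ boundary vertices and at most $n$ inner
vertices has a ray drawing. Here $C_m$ depends only on $m$.
\end{lemma}
\begin{proof}
Up to positive scaling, a frame with $m=3$ is a linear image of
$(1,0)$, $(0,1)$, $(-1,-1)$, which was treated above. Let $m\ge4$ and use
induction. By rotating a line, find a vector $e$ parallel to no $d_i$, with at
least two of the $d_i$ on each side. Let $v_1$ and $v_k$ be the third vertices
of the faces on the boundary edges whose angles contain $-e$ and $e$. Join them
by a shortest path $v_1\cdots v_k$ of inner vertices; possibly $k=1$. The path
and these two faces separate the patch into two sides.

If a vertex $u$ off the path has at least two neighbors on it, then its first
and last edges to the path enclose a fan. Consider the maximal such fans. Each
path edge belongs to exactly one of them on each side. Contract the path to a
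vertex $w$, and collapse each maximal fan to an edge $uw$. The result is a
simple triangulated disk. The edges from $w$ to the boundary cut it into
\emph{sectors}. A sector is either a face or a patch with boundary
$w\,o_i\cdots o_j$. In the second case $d_i,\dots,d_j$ lie on one side of $e$,
so the sector has at most $m-1$ boundary vertices.

For such a sector put $z=d_i+d_j$. Draw it by induction in the frame
$-z,d_i,\dots,d_j$, scale the drawing by $\eps$, and translate it by $z$.
Assign the direction $z$ to its inner vertices, and the direction $d_i$ to
each $o_i$.

Apply Lemma~\ref{lem:fan} to each maximal fan, with $d$ the direction assigned
to its apex $u$. The edge $v_iv_{i+1}$ receives numbers $n_i',n_i''$ from its
two sides. Take $t_1=0$ and $t_{i+1}-t_i=\lfloor F(n_i'+n_i'')\rfloor+1$, so
that $t_k\le F(n)+n<2F(n)$. These positions suit all the fans at once. Scale
the path and the fans by $\eps$ about the origin.

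Let $\eps\to0$. In the coordinates of a sector, every path vertex tends to
infinity in direction $-z$. In the coordinates of a fan, its apex tends to
infinity in its assigned direction, which lies on the correct side of $e$.
Faces with two boundary vertices are always positive. So every face is
positive for small $\eps$, and one $\eps$ serves the finitely many patches.
Taking the union over the at most $m^2$ pairs $(i,j)$ gives
$C_m\le m^2(C_{m-1}+O(1))$.
\qed\end{proof}

\section{Geodesic Drawings on Surfaces}\label{sec:surfaces}
We use two standard facts about a geodesic arc $\gamma$ without conjugate
points. First, points near its two ends are joined by a geodesic near $\gamma$
that depends smoothly on them. Second, two distinct geodesics that are
$C^1$-close to a slight extension of $\gamma$ meet at most once, and cross if
they meet. Indeed, in Fermi coordinates their difference solves a linear
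equation close to the Jacobi equation.

Let $H$ be a loopless triangulation of a closed surface $\Sigma$, with minimum
degree at least three. A simple triangulation $G$ is an \emph{expansion} of
$H$ if its dual map $G^*$ contains a subdivision of a map equivalent to $H^*$.

\begin{lemma}\label{lem:expand}
Suppose that $H$ is equivalent to a regular drawing. Then there is a set of at
most $C_HF(n)$ points on which every expansion of $H$ with at most $n$
vertices has an equivalent regular drawing. Here $C_H$ does not depend on the
metric.
\end{lemma}
\begin{proof}
Fix a subdivision of $H^*$ in $G^*$. Each vertex $h$ of $H$ corresponds to a
face $D_h$ of the subdivision. Each edge of $H$ corresponds to a dual path,
which crosses a sequence of edges of $G$, its \emph{bundle}. A \emph{gap} is a
pair $vx,vy$ in a bundle, separated in it by a nonempty sequence of edges that
avoid $v$. Choose the subdivision with the fewest gaps.

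We claim that it has none. Given a gap with $v\in D_h$, the two half-edges at
$v$ and the part of the dual path between them bound a disk in $D_h$. Reroute
that part around $v$, across the edges from $v$ into the disk. The vertices
inside the disk had bundle edges only in the discarded part. So we again have
a subdivision of $H^*$, and each of these vertices now has at most one bundle
edge. No other vertex gains a gap, since $x\ne y$, and $v$ loses one. This
proves the claim.

Form a patch $G_h$ whose inner vertices are the vertices in $D_h$. For each
bundle leaving $D_h$, identify its far ends to one boundary vertex and merge
consecutive parallel edges. Two consecutive bundles meet in a face of $G$ with
exactly one vertex in $D_h$. Insert between them a dummy boundary vertex
adjacent to that vertex. Since there are no gaps, $G_h$ is simple.

In the drawing of $H$, the edge directions at $h$ and the bisectors of the
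angles between them form a frame in the tangent plane. Take a ray drawing of
$G_h$ on the set from Lemma~\ref{lem:patch}, and discard the dummy rays. Move
it to $\Sigma$ by $p\mapsto\exp_h(\eps p)$. Draw edges within $D_h$ as short
geodesics, and bundle edges as geodesics near the corresponding edge of $H$.

Let $\eps\to0$. Within distance $O(\eps)$ of $h$, the rescaled edges converge
in $C^1$ to the ray drawing, so they do not cross there. Elsewhere, only edges
of the same bundle can meet. If two of these share an endpoint, that is their
only common point. Otherwise they converge to distinct parallel rays at each
end. At both ends their order is the order in the bundle. Since they could
cross at most once, they are disjoint.

The drawing is regular and has the rotation system and edge signs of $G$, so
it is equivalent to $G$. One $\eps$ serves the finitely many choices of $G$.
\qed\end{proof}

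For Theorem~\ref{thm:fary} we minimize the energy used in~\cite{cdv}, but over
embeddings only. As in the curve shortening of Hass and Scott~\cite{hs}, all
modifications take place in small disks. We use Tutte's theorem~\cite{tutte}
in Floater's form~\cite{floater}: if the boundary of a simple triangulated
disk is placed on a strictly convex polygon, and each inner vertex is an
average of its neighbors with positive weights, then the piecewise linear
extension is injective.

\begin{proof}[Theorem~\ref{thm:fary}]
Let $H$ be the triangulation. On the sphere, place a straight-line drawing of
$H$ in a small normal coordinate disk and use short geodesics.

On the projective plane, let $c_1\cdots c_k$ be a shortest noncontractible
cycle of $H$. It is induced, so cutting along it gives a patch. Thus $H$ is an
expansion of the map formed by this cycle and one vertex $z$ joined to both
sides of every $c_i$. By Lemma~\ref{lem:expand} it suffices to draw that map.
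Let $\gamma$ be a shortest noncontractible closed curve, of length $L$. It is
a simple one-sided geodesic, and its arcs of length less than $L$ have no
conjugate points. A neighborhood of $\gamma$ has coordinates
$(t,y)\in(\R/2L\Z)\times[0,y_0)$, with $(t,0)$ identified with $(t+L,0)$. Put
$c_i$ at $(t_i,0)$, where $0<t_1<\dots<t_k<L$, and draw the cycle along
$\gamma$. Join $z=(0,\eps)$ to $(t_i,0)$ and $(t_i-L,0)$ by geodesics near
$\gamma$. For small $\eps$, the two facts above show that this is a regular
drawing.

In all other cases $\pi_1(\Sigma)$ is not cyclic. Regard the edges of $H$ as
unit intervals, and let $E(f)=\sum_e\int_e|f'|^2$. Take a minimizing sequence
$f_j$ of piecewise smooth embeddings equivalent to $H$. A subsequence converges
to a map $f$, uniformly and with derivatives converging weakly in $L^2$. For
large $j$ the maps $f$ and $f_j$ are homotopic, so $f$ is surjective on
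fundamental groups. In particular, $Y=f(H)$ is neither a point nor a circle.
All disks below are small and strictly convex, with boundary transverse to
every $f_j$.

\emph{The limit is piecewise geodesic.} Let $V$ be the vertex set of $H$, and
take a closed disk that avoids $f(V)$. For large $j$, the drawing $f_j$ meets
it in disjoint arcs. Their endpoints do not interleave, so replacing them by
geodesic chords of constant speed gives an equivalent embedding. The energy
saved must tend to zero. Hence $f$ is a geodesic of constant speed on every
component of $f^{-1}(\Sigma\setminus f(V))$. These geodesics have their ends
in $f(V)$, so their lengths are bounded below and there are finitely many. On
each remaining piece of $H$, the map $f$ is constant.

\emph{The limit is balanced.} For any point $x\in H$, let $\Phi$ be the sum of
the initial velocities of $f$ along the $\deg x$ half-edges at $x$. We show that
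$\Phi=0$. Take normal coordinates on a disk of radius $r$ about $f(x)$. Let
$H_j$ be the part of $H$ that $f_j$ maps into the disk, and let $E_0$ be the
Euclidean energy on $H_j$. It agrees with the Riemannian energy up to a factor
$1+O(r^2)$.

Subdivide $H_j$ and extend it to a simple triangulation of the disk. Give each
old edge the reciprocal of its parameter length as weight, and give each new
edge a small positive weight. Fix the boundary vertices and minimize the
weighted sum of squared edge lengths. By Tutte's theorem, the result is an
embedding that can replace $f_j|_{H_j}$. As the new weights tend to zero, its
energy tends to the minimum of $E_0$ over \emph{all} maps with the given
boundary values. Since $f_j$ is minimizing, it follows that
\[
 E_0(f_j+\phi)\ge E_0(f_j)-O(r^2)-o(1)\qquad(j\to\infty)
\]
for every $\phi:H_j\to\R^2$ that vanishes at the boundary.

Let $\phi$ equal a vector $\xi$ at $x$ and decrease linearly to zero at
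parameter distance $\lambda r$, where $\lambda>0$ is a small constant. Expanding
and letting $j\to\infty$ gives
\[
 -2\langle\Phi,\xi\rangle+\frac{\deg x}{\lambda r}|\xi|^2\ge-O(r^2).
\]
With $\xi=\lambda r\Phi/\deg x$ this says $|\Phi|^2=O(r)$, so $\Phi=0$. In
particular, $f$ is a geodesic of constant speed, possibly zero, on each whole
edge.

\emph{The limit is injective.} Call $x\in H$ \emph{active} if $f$ is not
constant near $x$. By balance, the directions in which $f$ leaves an active
point are either two opposite directions, or lie in no closed half-plane. Call
$x$ \emph{flat} in the first case and \emph{spanning} in the second. Spanning
points are vertices.

Suppose that distinct active points $x,x'$ have the same image $p$. Follow
$f_j$ from each of them, along one half-edge in each direction, until it leaves
a small disk about $p$. This gives two disjoint stars. The ends of the second
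star therefore lie between two consecutive ends of the first. In the limit,
all directions of $x'$ lie in a closed sector between consecutive directions
of $x$. By balance this sector has angle at least $\pi$. So $x$ and $x'$ are
both flat, along the same line.

A spanning vertex $x$ thus shares its image with no other active point. It
shares it with no inactive point either. Such points would form an open set
whose only boundary point is $x$, whereas $H\setminus\{x\}$ is connected.
Away from the images of spanning vertices, $Y$ is locally an arc. As $Y$ is not
a circle, it is a graph with $s\ge1$ nodes, the images of the spanning
vertices, each of degree at least three.

Remove the spanning vertices from $H$, and suppose that some component $Z$
contains a vertex. Its image lies in one open arc of $Y$, so it attaches to at
most two spanning vertices. Simple triangulations are $3$-connected, so every
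other vertex lies in $Z$. Hence $s\le2$. Moreover $Y$ has at most $s$ arcs: one
for $Z$, and possibly one for an edge between the two spanning vertices. This
contradicts the degrees in $Y$. So every vertex is spanning, and each edge is
mapped bijectively onto an arc of $Y$. Since $H$ is simple, different edges use
different arcs.

\emph{The drawing is regular.} For large $j$, the embeddings $f$ and $f_j$ have
the same rotation system and edge signs, so they are equivalent. The same
holds for $C^1$-small perturbations of $f$. Since $E(f)\le\lim E(f_j)$, the sum
$Q$ of the index forms of the edges is positive semidefinite on continuous,
piecewise smooth vector fields along $f$. Suppose that a nonzero Jacobi field
$J$ on an edge vanishes at parameters $t_0<t_1$. Restrict it to $[t_0,t_1]$ and
extend by zero. Then $Q(J,J)=0$, so $Q(J,W)=0$ for every $W$. But $t_0,t_1$ are
distinct points of $H$, and a field with $W(t_0)=0$ and $W(t_1)=J'(t_1)$ gives
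$Q(J,W)=|J'(t_1)|^2>0$.
\qed\end{proof}

\section{Sparse Tracks}\label{sec:tracks}
We turn to Theorem~\ref{thm:intervals}. A path in a forest, with subtrees
hanging on both sides, requires a chain of nested intervals. Their left and
right endpoints trace a monotone curve in the plane. We want all such curves
to fit on a short network. The curve will run straight at some scales and turn
at others. Straightening a monotone path at selected scales also appears in
work of Mao and Rubinstein on edit distance~\cite{mr}. We choose the scales by
a potential, in the manner of a Bellman function.

For $0\le\theta\le8/9$, put
\[
 h=\tfrac58+\tfrac{29}{80}\theta+\tfrac9{40}\theta^2,\qquad
 \rho=\theta+\theta(1-\theta)h,\qquad D=1+\rho^2-2\theta\rho.
\]
Then $\rho'=\frac{13}8-\frac{21}{40}\theta-\frac{33}{80}\theta^2
-\frac9{10}\theta^3>0$, and $\rho$ runs from $0$ to $1$. We use the parameter
\begin{equation}\label{eq:sigma}
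 s(\theta)=\int_0^\theta\frac{2(\rho-\theta)\rho'}{D}\,d\theta,
 \qquad \sigma=s(8/9)=0.3910\ldots
\end{equation}
The value of $\sigma$ comes from numerical integration of this rational
function. We need only $\sigma<0.3916$, which gives $2\sigma<0.885^2$. For
$x,y>0$ and $0<s\le\sigma$, define
\[
 N_s(x,y)=\begin{cases}
 (x+y-2\theta\sqrt{xy})/D&\text{if }\rho^2\le x/y\le\rho^{-2},\\
 \max(x,y)&\text{otherwise.}\end{cases}
\]
This function is continuous, homogeneous, nondecreasing in each argument, and
at least $\max(x,y)$. It equals $\max(x,y)$ at $s=\sigma$, and
$N_s(x,y)/(x+y)\to1$ uniformly as $s\to0$. The parameter $s$ will record how
many turns remain available.

Write $\psi(s,z)=\ln N_s(e^z,1)$. On the region $\Omega$ where
$|z|<2\ln(1/\rho)$, put
\[
 \omega=\psi_z,\qquad r=\frac{\psi_{zz}}{\omega(1-\omega)},\qquad v=-\psi_s.
\]
Appendix~\ref{app} shows that $v$ extends continuously, with value $1$, to the
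boundary $|z|=2\ln(1/\rho)$, and that on $\Omega$
\begin{equation}\label{eq:key}
 0<\omega<1,\qquad r>1,\qquad v\le1+\frac1{r^2-1}.
\end{equation}

For a step function $f:[0,1]\to[\eps,1-\eps]$, let $p_J$ be its mean on an
interval $J$, and let $q_J=1-p_J$. We omit the subscript when $J=[0,1]$.

\begin{lemma}[Straight or turn]\label{lem:step}
Fix $\eps,\eta,s_0>0$. Let $\delta>0$ be sufficiently small, let $g\ge1$ be an
integer, and define $\lambda$ by $2^{g\lambda}=e^{(1+3\eta)\delta}$. If
$2s_0\le s\le\sigma$ and $N_s(p/X,q/Y)=1$, then one of the following holds.
\begin{enumerate}
\item[(S)] Some partition of $[0,1]$ into dyadic intervals of lengths in
$[2^{-g},1/2]$ satisfies $\sum_J|J|^{1+\lambda}N_s(p_J/X,q_J/Y)\le1$.
\item[(T)] For the dyadic intervals $J$ of length $2^{-g}$ there are numbers
$X_J,Y_J=\Theta(1)$ with $N_{s-\delta}(p_J/X_J,q_J/Y_J)\le1$, whose averages
are at most $e^{(1+2\eta)\delta}X$ and $e^{(1+2\eta)\delta}Y$.
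\end{enumerate}
\end{lemma}
\begin{proof}
For (T) we may use a coarser dyadic partition, and refine it while keeping the
ratios $p_J/X_J$ and $q_J/Y_J$. We may also ignore the requirement
$\Theta(1)$. Indeed, these ratios are at most $1$, and raising them to at least
the value of $\rho^2$ at $s_0$ preserves $N_{s-\delta}\le1$.

Let $z=\ln(pY/qX)$. If $\psi(s-\delta,z)-\psi(s,z)\le(1+2\eta)\delta$, the
trivial partition gives (T). Otherwise $(s,z)$ is within $\delta$ of the set
where $s\ge s_0$ and $v\ge1+2\eta$. This is a compact subset of $\Omega$, so all
expansions below are uniform as $\delta\to0$.

Given a partition, let $\E$ denote the average weighted by length, and put
\[
 \Delta_J=\frac{p_J-p}{pq},\qquad V=\E\Delta_J^2,\qquad
 U=\tfrac12\omega(1-\omega)V.
\]
Thus $p_J=p(1+q\Delta_J)$, $q_J=q(1-p\Delta_J)$, and $\E\Delta_J=0$. If
$\max|\Delta_J|=o(1)$, Taylor's formula gives
\begin{equation}\label{eq:straight}
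 \E N_s(p_J/X,q_J/Y)=1+(r-1+o(1))U.
\end{equation}

For a turn, take $0<t\le1$ with $t\max|\Delta_J|=o(1)$, and set
\[
 z_J=z+t\Delta_J+\zeta,\qquad X_J=p_Je^{\psi(s-\delta,z_J)-z_J},\qquad
 Y_J=q_Je^{\psi(s-\delta,z_J)},
\]
where $\zeta=O(tV)$. Then $N_{s-\delta}(p_J/X_J,q_J/Y_J)=1$. Up to
$o(\delta+tV)$, the logarithms of $\E X_J/X$ and $\E Y_J/Y$ are
$v\delta+a-(1-\omega)\zeta$ and $v\delta+b+\omega\zeta$, where
\begin{align*}
 a&=\bigl(-(1-\omega)qt+\tfrac12((1-\omega)^2+\psi_{zz})t^2\bigr)V,\\
 b&=\bigl(-\omega pt+\tfrac12(\omega^2+\psi_{zz})t^2\bigr)V.
\end{align*}
Choose $\zeta=a-b$. Both expressions become $v\delta+\omega a+(1-\omega)b$, so
both logarithms are
\begin{equation}\label{eq:turn}
 v\delta-\bigl(2t-(r+1)t^2\bigr)U+o(\delta+tU).
\end{equation}

Put $\tau=\delta^{1/4}$. If the partition into intervals of length $2^{-g}$
has $V\ge\tau^3$, take $t=\sqrt\tau$. Then~\eqref{eq:turn} is negative, and (T)
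holds.

Otherwise form a new partition. Starting from $[0,1]$, halve an interval
whenever it is longer than $2^{-g}$ and both halves have $|\Delta|\le\tau$.
Let $\mu$ be the total length of the final intervals longer than $2^{-g}$. Each
has a half with $|\Delta|>\tau$, so Jensen's inequality gives
$\mu\tau^2/2<\tau^3$. Thus $\mu=o(1)$.

Now let $U$ refer to this partition. If $(r-1)U\le\delta$, then
by~\eqref{eq:straight} the sum in (S) is at most
\[
 e^{-(1+3\eta)\delta}(1+\delta+o(\delta))+O(\mu\delta)\le1.
\]
If $(r-1)U>\delta$, take $t=1/(r+1)$. By~\eqref{eq:key}, the
quantity~\eqref{eq:turn} is at most
$(v-1/(r^2-1)+o(1))\delta\le(1+o(1))\delta$, and (T) holds.
\qed\end{proof}

\begin{lemma}[Tracks]\label{lem:tracks}
Fix $0<\eps<1/2$. There is $c_0>0$ such that, for all small $\kappa>0$, some
union $\Gamma\subset\R^2$ of $e^{O(1/\kappa)}$ segments, of total length at most
$e^{(\sigma+\eps)/\kappa}$, has the following property. For every step function
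$f:[0,1]\to[\eps,1-\eps]$ there is a map $(x,y):[0,1]\to\Gamma$ with
\[
 0\le x\le\eps+\int_0^1f,\qquad
 x(t')-x(t)\ge\max\{(t'-t)^\kappa,c_0\}\int_t^{t'}f\quad(t<t'),
\]
and with the same inequalities for $y$ and $1-f$.
\end{lemma}
\begin{proof}
Let $\eta=\eps/10$, and choose $s_0$ so that $x+y\le(1+\eta)N_s(x,y)$ for
$s\le2s_0$. Put $\lambda=\kappa/(1+\eta)$ and $g=\lceil\kappa^{-1/2}\rceil$, and
define $\delta=\Theta(\sqrt\kappa)$ by $2^{g\lambda}=e^{(1+3\eta)\delta}$.

We build a tree of dyadic intervals, called \emph{nodes}. A node $I$ carries a
parameter $s$ and a segment with positive displacement $(A,A')$, such that
\begin{equation}\label{eq:invariant}
 N_s(|I|p_I/A,\,|I|q_I/A')\le|I|^{-\lambda}.
\end{equation}
The bounding boxes of its children's segments will lie in its own box, one
after another in both coordinates. The root has $s=\sigma$. Its segment runs
from the origin to $(p,q)$, rounded up to $\kappa\Z^2$.

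A node is \emph{terminal} if $s\le2s_0$ or $|I|^{\eta\lambda}\le1/2$. At any
other node, shorten the segment until~\eqref{eq:invariant} is an equality.
Apply Lemma~\ref{lem:step} to $f|_I$, with $(X,Y)=|I|^{-1-\lambda}(A,A')$.

In case (S), give the children consecutive parts of the segment, in the
proportions given by the terms of the sum. In case (T), decrease $s$ by
$\delta$ and give each child $J\subset I$ the displacement
$|J|^{1+\lambda}(X_J,Y_J)$. These displacements sum to at most
$e^{-\eta\delta}(A,A')$. Round them, and the starting point, up to
$\kappa|J|\Z^2$. All nodes have $|J|^\lambda=\Theta(1)$, so this costs a factor
$1+O(\kappa)<e^{\eta\delta}$, and the children fit. Both cases
preserve~\eqref{eq:invariant}. All slopes are $\Theta(1)$, so the segment of a
node $I$ has length $O(|I|)$.

Call a segment \emph{new} if it belongs to the root or is created in case (T).
Let $\Gamma$ be the union of the new segments over all $f$. A new segment of
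\emph{depth} $d$, belonging to a node of length $2^{-d}$, has its ends in
$\kappa2^{-d}\Z^2$. The next turn below it occurs at one of $O(1/\kappa)$ depths
$j\ge d$. That turn creates segments of depth $j+g$ within distance $O(2^{-j})$
of it, for which there are $O(\kappa^{-4}2^{j+2g-d})$ possibilities. Hence the
sum of $2^{-\text{depth}}$ over all possible new segments grows by a factor
$O(\kappa^{-5}2^g)$ from one generation to the next. There are at most
$\sigma/\delta$ turns along any branch. So the total length is at most
\[
 \exp\Bigl(\frac\sigma\delta(1+o(1))g\ln2\Bigr)
 =\exp\frac{(1+\eta)(1+3\eta)\sigma+o(1)}\kappa.
\]
All depths are $O(1/\kappa)$, so there are $e^{O(1/\kappa)}$ segments.

On a terminal node $I$, let $(x,y)$ traverse the segment at a speed
proportional to $f/A+(1-f)/A'$. Either stopping condition bounds the integral
of this function over $I$ by $(1+\eta)|I|^{-\kappa}$. So
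$x'\ge|I|^\kappa f/(1+\eta)$ on $I$, which gives the constant $c_0$.

Finally, given $t<t'$, take the dyadic intervals inside $(t,t')$ of a fixed
length $\ell\in[\kappa(t'-t)/2,\kappa(t'-t)]$. They carry a fraction
$1-O(\kappa)$ of $\int_t^{t'}f$. Each lies in a terminal node or is a disjoint
union of nodes $I$ of length at least $2^{-g}\ell$. For these
nodes,~\eqref{eq:invariant} gives $A\ge|I|^\kappa\int_If$. Since
$(2^{-g}\kappa)^\kappa\to1$, we obtain
\[
 x(t')-x(t)\ge\frac{1-o(1)}{1+\eta}(t'-t)^\kappa\int_t^{t'}f.
\]
The argument for $y$ is the same. Scaling $\Gamma$ by $1+2\eta$ completes the
proof.
\qed\end{proof}

\section{Counting the Points}\label{sec:count}
\begin{proof}[Theorem~\ref{thm:intervals}]
Write $c=0.885$. Choose $\alpha>0$ with $\alpha+2\sigma/c<c$, and then a small
$\eps>0$ with $1/\eps\in\Z$. We use induction on $m$. For $m\le m_0$, where
$m_0$ is a large constant, an open interval of length $F(m)\ge3m$ contains $2m$
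consecutive integers. So it suffices to include the $O(F(n))$ intervals with
integer ends and length at most $2m_0$.

Let $m>m_0$, let $M$ be the least power of two with $M\ge m$, and put
\[
 L=\sqrt{\ln M},\qquad a=\lfloor Me^{-\alpha L}\rfloor,\qquad
 \kappa=\frac c{2L},\qquad w=\eps F(a).
\]
Then $a<m$, and
\begin{equation}\label{eq:credit}
 B(m)/B(a)=e^{\alpha c/2}+o(1),\qquad
 B(t)\le B(a)(t/a)^\kappa\quad(1\le t\le a).
\end{equation}

Write the forest as a word of $2m$ parentheses. We must place its symbols on
the line in order, so that each matching pair spans an interval of the family.
Cut the word into $\nu=\lceil2m/a\rceil$ blocks of length at most $a$. Group the
vertices whose two symbols lie in different blocks by their pair of blocks.
These pairs do not cross, so there are at most $2\nu$ groups.

A group is a path $v_1\cdots v_k$, with $v_{j+1}$ a child of $v_j$. Its
\emph{left stretch} runs from the opening symbol of $v_1$ to that of $v_k$.
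Between the opening symbols of $v_j$ and $v_{j+1}$ lies a forest $L_j$. Define
the \emph{right stretch} and the forests $R_j$ symmetrically. Cut the rest of
the word at the block boundaries. Each resulting piece is a forest on at most
$a$ vertices. In total there are $O(\nu)$ pieces, including the stretches.

Give a piece with $\ell$ symbols a slot of length $\frac32B(a)\ell+\Theta(w)$,
with ends in $w\Z$. The constants here are absolute and sufficiently large.
Placed consecutively, the slots need length $3mB(a)(1+O(\eps))$, including the
initial alignment. By~\eqref{eq:credit} this is less than $F(m)$ if $\eps$ is
small. The forest pieces fit in their slots by induction.

Consider a group whose stretches contain $b\le a$ vertices. Round $b$ up to a
multiple $b'\le a$ of $\eps a$. Assign to $v_1,L_1,R_1,v_2,\dots,v_k$
consecutive subintervals of $[0,1]$, of length $1/b'$ per vertex. Let
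$f=1-\eps$ on the intervals of the $L_j$, let $f=\eps$ on those of the $R_j$,
and let $f=1/2$ elsewhere. Apply Lemma~\ref{lem:tracks}, and scale $\Gamma$ and
$(x,y)$ by $3B(a)b'/(1-\eps)$. The ranges of $x$ and $y$ fit in the slots of the
left and right stretches. By~\eqref{eq:credit}, $x$ increases by at least
$F(|L_j|)$ over the interval of $L_j$. Likewise $y$ increases by at least
$F(|R_j|)$ over that of $R_j$.

Let $(x_j,y_j)$ be the value of $(x,y)$ at the midpoint of the interval of
$v_j$, rounded to the nearest point of $c_0B(a)\Z^2$. Both coordinates increase
by at least $\frac34c_0B(a)$ over each half of that interval. So $(x_j,y_j)$
lies strictly between the values at its ends. Represent $v_j$ by
$[\xi+x_j,\,\xi'-y_j]$, where $\xi$ is the left end of the left slot and $\xi'$
is the right end of the right slot. The forests $L_j$ and $R_j$ fit in the gaps
by induction.

It remains to count the intervals that can be used for a given $M$. There are
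$O(1)$ choices of $b'$ and $O(F(n)F(M)/w^2)$ choices of $(\xi,\xi')$. The number
of grid points obtained by rounding the scaled set $\Gamma$ is
\[
 O\bigl(ae^{(\sigma+\eps)/\kappa}+e^{O(L)}\bigr)
 =O\bigl(ae^{2(\sigma+\eps)L/c}\bigr).
\]
Since $F(M)/w=O(e^{\alpha L})$ and $w=\Theta(ae^{cL})$, the product is
\[
 O\bigl(F(n)\,e^{(\alpha+2(\sigma+\eps)/c-c)L}\bigr).
\]
The coefficient of $L$ is negative for small $\eps$. The sum over all powers of
two $M$ is therefore $O(F(n))$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
A planar graph on $n$ vertices is a subgraph of the inner part of a patch with
three boundary vertices and $O(n)$ inner vertices. So Lemma~\ref{lem:patch}
settles the plane.

Let $\Sigma$ be closed. Extend an embedded $n$-vertex graph to a simple,
cellularly embedded graph with $O(n)$ edges. Inside each face, add a cycle with
one vertex for each side, join that vertex to both ends of its side, and join
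the cycle to a central vertex. This gives a simple triangulation $G$ with
$O(n)$ vertices. The constants depend only on the topology.

Contract edges of $G$ for as long as the result is a simple triangulation of
$\Sigma$. By a theorem of Barnette and Edelson~\cite{be}, only finitely many
triangulations $H$ can result, up to equivalence. In the dual, a contraction
deletes an edge and suppresses its ends, so $G$ is an expansion of $H$. Draw
each $H$ by Theorem~\ref{thm:fary}, and take the union of the sets from
Lemma~\ref{lem:expand}. It has $O(F(n))$ points.
\qed\end{proof}

Gordon~\cite{gordon} shows that a family of intervals representing all ordered
forests on $n$ vertices yields a superpattern of the same size for the
$213$-avoiding permutations of length $n$. Theorem~\ref{thm:intervals}
therefore gives such superpatterns of length $O(n\,2^{1.063\sqrt{\log_2n}})$.

We prove no matching lower bound, and we do not determine the best constant in
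the exponent. Our constant $C$ grows rapidly with the genus, and we do not know
whether polynomial growth suffices. The edges in our drawings need not be
shortest paths. By~\cite{hkmt}, that cannot be required for all metrics.

\appendix
\section{The Inequality for $N_s$}\label{app}
Put $C=\cosh(z/2)$ and $C_0=(\rho+\rho^{-1})/2$, so that $1\le C<C_0$ on
$\Omega$ and $D=2\rho(C_0-\theta)$. On $\Omega$ we have
$\psi=z/2+\ln(2(C-\theta)/D)$. Differentiation gives
\begin{gather*}
 \omega(1-\omega)=\frac{1-2\theta C+\theta^2}{4(C-\theta)^2},\qquad
 r-1=\frac{\theta(C-\theta)}{1-2\theta C+\theta^2},\\
 v=1+\frac{\rho(C_0-C)}{\rho'(\rho-\theta)(C-\theta)}.
\end{gather*}
Since $\theta<\rho$, we have $1-2\theta C+\theta^2>0$ for $C\le C_0$. Thus
$0<\omega<1$ and $r>1$, and $v=1$ at $C=C_0$. The last inequality
in~\eqref{eq:key} is equivalent to
\begin{equation}\label{eq:G}
 \frac{\theta\rho(C_0-C)}{\rho'(\rho-\theta)}\le
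 G(C):=\frac{(1-2\theta C+\theta^2)^2}{2-3\theta C+\theta^2}.
\end{equation}
The left side is affine in $C$, and $G$ is convex on $[1,C_0]$. So it suffices
to prove~\eqref{eq:G} at $C=1$, and to show that the tangent to $G$ at $1$ is
nonnegative at $C_0$.

Write $k=1-\theta h=(1-\frac98\theta)(1+\frac12\theta+\frac15\theta^2)$, so that
$1-\rho=(1-\theta)k$. The tangent condition reads
\[
 k^2\theta(5-\theta)\le2\rho(2-\theta).
\]
It follows from $k^2\le k\le1-\theta/2$ and $4\rho\ge\theta(5-\theta)$.

At $C=1$, inequality~\eqref{eq:G} reads
\[
 h\rho'(1-\theta)^2-(1-\theta/2)k^2\ge0.
\]
Divide by $\theta^7$ and substitute $w=1/\theta-9/8\ge0$. The result is a
polynomial of degree seven. To four decimal places, its coefficients from
$w^7$ down to $w^0$ are
\[
 0.0156,\ 0.1027,\ 0.3988,\ 0.4970,\ -0.0135,\ -0.1701,\ 0.2112,\ 0.0063.
\]
It is therefore at least $0.49w^4-0.02w^3-0.18w^2+0.21w$. The two negative
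terms are outweighed by the last term when $w\le1$, and by the first when
$w\ge1$. This proves~\eqref{eq:key}.

\end{document}
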